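\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kar}{\operatorname{Kar}}
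\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Khovanov-Rozansky homology in thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite-dimensional $\gl_N$ homology theory for colored links in $\Sigma\times[0,1]$ and prove that it categorifies the $\gl_N$ skein module of $\Sigma$. This holds for every $N$ and every compact connected oriented surface other than the sphere and the torus, closed surfaces included. The main step identifies the Grothendieck group of the foam category of $\Sigma$ with the skein module. We realize the quantum trace of this category as a space of foams in $\Sigma\times S^1$, and control it using affine skew Howe duality and Lusztig's theory of cells. For the annulus we recover the sutured annular Khovanov-Rozansky homology of Queffelec and Rose.
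\end{abstract}

\maketitle

\section{Introduction}

Asaeda, Przytycki, and Sikora \cite{APS} showed that Khovanov homology \cite{Kh} survives when $S^3$ is replaced by a thickened surface $\Sigma\times[0,1]$, with the Kauffman bracket skein module taking the place of the Jones polynomial. Queffelec and Wedrich \cite{QW} later rebuilt this theory from $\gl_2$ foams, made it functorial, and identified the Grothendieck group of its target with the $\gl_2$ skein module.

The same program for the higher rank theories of Khovanov and Rozansky \cite{KR} was begun by Queffelec and Rose \cite{QR2}, who carried it out for the annulus; see also \cite{QRS,GW}. As is pointed out in \cite{QW}, the results of \cite{ETW} assign an invariant complex of $\gl_N$ webs and foams to a link over any surface. The difficulty is to understand the category in which this complex lives. For $N=2$ one uses multicurves and compresses surfaces, and in the annulus one has an algorithm reducing webs to circles. Neither tool is available in general. A web might have summands that the skein module does not see, and webs might become isomorphic for reasons that the skein relations do not explain. On a closed surface it is not even clear that the morphism spaces are finite in any sense. To our knowledge, for general $N$ these questions had been answered only for the disc \cite{MY,QR1} and the annulus.

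We answer them here for all surfaces except the sphere and the torus. Let $\A\subset\Q(q)$ be the ring of rational functions that are regular at $q=1$, and let $\Sk(\Sigma)$ be the $\gl_N$ skein module over $\A$. Statements over $\A$ cover both generic $q$ and the classical limit.

\begin{thm}\label{thm:main}
Let $N\geq2$, and let $\Sigma$ be a compact connected oriented surface other than the sphere and the torus.
\begin{enumerate}
\item The idempotent completion of the $\gl_N$ foam category of $\Sigma$ is graded Krull-Schmidt. Its Grothendieck group $K(\Sigma)$ is free over $\Z[q^{\pm1}]$ on a set $\cB(\Sigma)$ of indecomposable objects, and sending a web to its class gives an isomorphism
\[
\Sk(\Sigma)\xrightarrow{\ \cong\ }K(\Sigma)\otimes_{\Z[q^{\pm1}]}\A .
\]
\item Every framed oriented link $L\subset\Sigma\times[0,1]$ colored by exterior powers has an invariant
$H(L)=\bigoplus H_B^{i,j}(L)$, a finite-dimensional vector space graded by $B\in\cB(\Sigma)$ and $i,j\in\Z$. Its Euler characteristic is the class of $L$ in the skein module:
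\[
\sum_{B,i,j}(-1)^iq^j\dim H_B^{i,j}(L)\,[B]=[L]\in\Sk(\Sigma).
\]
\end{enumerate}
\end{thm}

The two exceptions already occur in \cite{QW}: for $N=2$ the empty web has infinitely many independent endomorphisms of degree zero on the torus, and endomorphisms of negative degree on the sphere. We do not treat these two surfaces. We also make no claim about the integral form of the isomorphism, or about a monoidal structure.

Here is a summary of the argument. As in \cite{QR2}, we decategorify by taking a trace, in our case the quantum trace of Beliakova, Putyra, and Wehrli \cite{BPW}. After extending scalars there are maps
\begin{equation}\label{eq:main}
\Sk(\Sigma)\longrightarrow K(\Sigma)\xrightarrow{\ \ch\ }\Tr_q(\Sigma)^0 ,
\end{equation}
where the last term is spanned by foams of degree zero in $\Sigma\times S^1$ and the composite is $W\mapsto W\times S^1$. The second map is injective, so it suffices to show that the composite is bijective. For this we cut $\Sigma\times S^1$ along vertical annuli. If $\Sigma$ has boundary, the foam meets these annuli in closed webs, and annular evaluation turns it into a vertical foam.

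If $\Sigma$ is closed of genus $g$, a foam may also have horizontal sheets, and the annular webs acquire endpoints. We measure a vertical circle by its \emph{level} $d=\sum a_i(N-a_i)$, where the $a_i$ are the labels of the facets it crosses. We show that a foam whose least level $d$ cannot be lowered has degree at least $(2g-2)d$. We also show that in smaller degrees all ways of lowering the level agree. This Gauss-Bonnet inequality replaces the Euler characteristic argument of \cite{QW}. It comes from a positivity theorem for annular webs with endpoints, whose indecomposable summands we identify with canonical basis elements of affine $q$-Schur algebras.

Section \ref{sec:background} recalls webs, foams, and their gluing formula. Section \ref{sec:howe} proves the positivity theorem, and Section \ref{sec:trace} computes the quantum trace. In Section \ref{sec:homology} we define the homology and prove Theorem \ref{thm:main}. Section \ref{sec:ss} constructs a spectral sequence for each embedding of surfaces.

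\section{Background}\label{sec:background}

\subsection{Webs and skein modules}

A \emph{web} in an oriented surface $S$ is an embedded oriented trivalent graph whose edges carry labels in $\{1,\dots,N\}$, with flow conserved at the vertices. Circles and endpoints on $\partial S$ are allowed, and edges labeled $0$ are erased. A \emph{configuration} $\ba$ in a $1$-manifold is a finite set of signed points with labels $a_i\in\{1,\dots,N\}$. Its \emph{flux} is the signed sum of its labels, and its \emph{level} is
\[
d(\ba)=\sum_i a_i(N-a_i).
\]

A web in a disc $D$ determines an invariant tensor in a product of exterior powers of the vector representation of $U_q(\gl_N)$ and their duals. These tensors span the invariants over $\Q(q)$, and closed webs give the MOY evaluation \cite{MOY,CKM}. For a configuration $c$ in $\partial S$, let $\Sk(S;c)$ be the $\A$-module spanned by isotopy classes of webs with boundary $c$, modulo all linear relations between these tensors, applied in discs. We omit $c$ when it is empty. Resolving crossings identifies $\Sk(S)$ with the usual skein module of $S\times[0,1]$.

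\subsection{Foam categories of surfaces}

We use the decorated foams of Robert and Wagner \cite{RW}, over $\C$ and with the equivariant parameters set to zero. The state space of a web on the boundary of a $3$-ball is a quotient of the span of the foams that it bounds. We call the elements of the kernel \emph{local relations}; they include isotopies. For a compact oriented $3$-manifold $M$ and a web $\Gamma\subset\partial M$, let $\cF(M;\Gamma)$ be the span of the foams in $M$ bounded by $\Gamma$, modulo local relations in balls.

Let $\delta$ be the function on a foam that equals $a(N-a)$ on a facet labeled $a$, equals $ab+(a+b)(N-a-b)$ where facets $a$ and $b$ merge, and equals $ab+bc+ca+(a+b+c)(N-a-b-c)$ where $a$, $b$, and $c$ merge. The degree of a foam $F$ is the degree of its decorations, with variables in degree two, minus the Euler integral $\int_F\delta\,d\chi$. At a vertex of a web, $\delta$ is half the sum of its values on the three edges. So for any web $X$ we have
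\begin{equation}\label{eq:euler}
\textstyle\int_X\delta\,d\chi=\frac12 d(\partial X).
\end{equation}

The \emph{foam category} $\cC(S;c)$ has as objects the webs in $S$ with boundary $c$. Its morphisms are given by $\cF(S\times[0,1];-)$, with degrees raised by $\frac12d(c)$ so that identities have degree zero. We write $\Kar$ for the result of adjoining shifts $q^kX$, direct sums, and images of degree zero idempotents, and $K_0$ for its split Grothendieck group. The symbol $\Hom$ always includes morphisms of all degrees. We use three known facts about discs.

\begin{enumerate}
\item[(F1)] The state space of a web on a sphere has the MOY evaluation as its graded dimension, and is multiplicative under disjoint union. The endomorphisms of parallel strands are spanned by decorations. Decorations migrate across bindings by the coproduct of symmetric functions \cite{RW}.
\item[(F2)] The relations between webs lift to isomorphisms, so $W\mapsto[W]$ defines a map $\Sk(D;c)\to K_0(\cC(D;c))\otimes\A$ \cite{CKM,QR1,RW}.
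\item[(F3)] Upward ladder webs and the foams between them form a $2$-representation of categorified quantum $\gl_m$ \cite{QR1,RW}.
\end{enumerate}

We also use the general gluing theorem for skein modules \cite{Wal,MW}. Suppose that $M'$ is obtained by cutting $M$ along a properly embedded surface $P$ transverse to $\Gamma$. Then
\begin{equation}\label{eq:glue}
\cF(M;\Gamma)\cong\int^{X\in\cC(P;\Gamma\cap\partial P)}\cF(M';\Gamma_X),
\end{equation}
where $\Gamma_X$ is $\Gamma$ together with a copy of $X$ on each copy of $P$. The coend is the direct sum over $X$, modulo moving morphisms from one copy of $P$ to the other. The formula holds because foams can be made transverse to $P$, every relation is a sum of relations supported in small balls, and a small ball can be pushed off $P$. In a coend, $X$ may be restricted to any full subcategory that generates $\Kar$ under shifts, sums, and summands.

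\begin{lem}\label{lem:finite}
If $S$ is compact and connected with $\partial S\neq\varnothing$, then the morphism spaces of $\cC(S;c)$ are finite-dimensional. The inclusion of a disc into an annulus, as the complement of a radial segment, induces fully faithful functors.
\end{lem}

\begin{proof}
The category $\Kar\cC(D;c)$ is Krull-Schmidt by (F1). By (F2) the classes of webs span a module of finite rank, so there are only finitely many indecomposables up to shift. Cut $S$ into a disc along arcs. Then \eqref{eq:glue} presents each morphism space as a quotient of a finite sum of state spaces. For the second claim, apply \eqref{eq:glue} to the radial segment times $[0,1]$, and use that $\Kar\cC(D)$ is the category of graded vector spaces.
\end{proof}

\section{Affine skew Howe duality}\label{sec:howe}

Let $\Theta$ be an interval or a circle. Let $Z_\Theta$ be the $2$-category whose objects are configurations in $\Theta$, and whose morphism categories are the categories $\Kar\cC([0,1]\times\Theta;-)$. A half-turn of the square $[0,1]^2$ in $[0,1]^2\times\Theta$ gives a degree-preserving contravariant duality $X\mapsto X^*$, and $X^*$ is biadjoint to $X$ up to shift. A $1$-morphism is \emph{below level $d$} if it is a summand of a sum of shifts of webs that pass through configurations of level less than $d$. Such $1$-morphisms form a two-sided ideal under composition.

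\begin{thm}\label{thm:pos}
There is a set $\cS$ of indecomposable $1$-morphisms of $Z_\Theta$ with the following properties.
\begin{enumerate}
\item[(a)] Every web is a sum of shifts of elements of $\cS$, with graded multiplicities invariant under $q\mapsto q^{-1}$.
\item[(b)] For $B,B'\in\cS$, the space $\Hom(B,B')$ is nonnegatively graded. Its degree zero part is $\C$ if $B=B'$, and is zero otherwise.
\item[(c)] Let $B,B',B''\in\cS$, with $B$ and $B'$ composable at the object $\bb$. If $q^kB''$ is a summand of $B'B$ and is not below level $d$, then $2|k|\leq d(\bb)-d$.
\item[(d)] If $\Theta$ is an interval, the class of each $B\in\cS$ is an $\A$-linear combination of webs.
\end{enumerate}
\end{thm}

Property (a) fixes the shift of each indecomposable. It follows that $\cS$ contains the identities and is closed under $X\mapsto X^*$. For an interval, $\cS$ is also closed under bending endpoints and, by (F1), under placing $1$-morphisms side by side.

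The identification of web summands in a disc with canonical bases goes back to \cite{MPT,MY}, and categorified affine Schur algebras were studied in \cite{MT}. We need to allow both orientations and to show that the annulus contributes no unexpected foams. We take $\Theta=S^1$ until the end of the proof.

\subsection{Signed ladders}

Fix a set $I$ of $m\geq3$ signed points of $S^1$, indexed cyclically. The segments $[0,1]\times\{i\}$ are the \emph{uprights}. A weight $\lambda\in\{0,\dots,N\}^m$ gives a configuration, with label $\lambda_i$ at a positive point $i$ and label $N-\lambda_i$ at a negative one. Its level is $\sum\lambda_i(N-\lambda_i)$. All other weights give the zero object. Let $E_i$ be the rung labeled $1$ that flows from upright $i+1$ to upright $i$, and let $F_i$ be the opposite rung. A \emph{ladder} is a word in the $E_i$ and $F_i$, and $i$ is the \emph{color} of these letters.

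Empty uprights of either sign can be added to $I$. A rung that passes a new upright becomes two rungs, taken in the order that keeps the weight in range. Cups and caps are rungs between uprights of opposite signs. So, for $I$ large enough, any web is isotopic to a ladder with thick rungs. By (F2), a product of quantum factorials times the web is then isomorphic to a ladder. If the web avoids some angles, the ladder can be chosen to avoid them too.

Let $\cU$ be the categorified quantum group \cite{KL,CL} of the cyclic quiver on $m$ vertices, with the geometric parameters $Q_{i,i+1}(x,y)=\pm(x-y)$.

\begin{lem}\label{lem:action}
Ladders extend to a $2$-functor $\cU\to Z_{S^1}$ that sends a dot to a dot on a rung.
\end{lem}

\begin{proof}
We apply \cite[Theorem 1.1]{CL}. It gives such a $2$-functor into any idempotent complete graded $2$-category with finite-dimensional morphism spaces, provided that:
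\begin{itemize}
\item the action is integrable;
\item each nonzero $\End(\one_\lambda)$ is nonnegatively graded and is $\C$ in degree zero;
\item $F_i$ is adjoint to $E_i$ with the usual shift;
\item the commutation relations between $E_i$ and $F_j$ hold as isomorphisms;
\item the $E_i$ carry an action of the KLR algebra.
\end{itemize}
Finiteness and the first two conditions follow from Lemma \ref{lem:finite} and (F1). The adjunction is given by bending, with shift $\frac12(d(\lambda)-d(\lambda+\alpha_i))=\lambda_i-\lambda_{i+1}+1$. Since $(\bigwedge^{N-k})^*\cong\bigwedge^k\otimes\det^{-1}$, rungs satisfy the relations of skew Howe duality whatever the signs of the uprights. These relations lift by (F2).

For the KLR action we use the foams from (F3), which make sense for all signs. A crossing of distant colors is an isotopy. A crossing of adjacent colors exchanges two vertices on the common upright and is supported near it. A crossing of equal colors uses associativity at both ends to turn the two rungs into a digon, and applies the divided difference there.

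Each KLR relation is an isotopy, a nilHecke relation on parallel rungs, or a relation that takes place near a single upright. In the last case, rungs of equal color may be kept merged at their far ends throughout. The first two kinds of relation do not involve the signs. Near a positive upright, the third kind is the relation for the $E_i$ in (F3). Near a negative upright it becomes, after a half-turn of the plane, the relation for the $F_i$ in (F3). In both cases the double crossing is $\pm(x-y)$. Each such sign can be changed by rescaling a crossing.
\end{proof}

\subsection{Fullness}

\begin{lem}\label{lem:full}
Let $X$ and $Y$ be words in the $E_i$ with the same source and target. Then $\Hom(X,Y)$ is spanned by products of KLR diagrams with decorations of the uprights at the source.
\end{lem}

\begin{proof}
Call a foam between ladders on $I$ \emph{diagrammatic} if it is a combination of images of diagrams in $\cU$ whose regions carry decorations of the uprights. By (F1), decorations can be moved to the region at the source. Between words in the $E_i$, the diagrams of $\cU$ are spanned by KLR diagrams times bubbles \cite{KL,Web}, and bubbles act by decorations. So it suffices to show that every foam from $X$ to $Y$ is diagrammatic.

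\emph{Step 1: every foam between two ladders that omit a common color is diagrammatic.} By adjunction, consider $\Hom(\one_\lambda,X)$ for a word $X$ that omits a color, and induct on its length. The empty word is covered by (F1) and Lemma \ref{lem:finite}. The commutation isomorphisms in $\cU$ and the induction hypothesis show that the claim is unaffected by exchanging adjacent letters $E_i$ and $F_j$. By adjunction it is also unaffected by rotating the word cyclically.

Move all the letters $E_i$ to the source end, and then rotate them to the other end. This replaces $\lambda$ by $\lambda+\beta$, where $\beta$ is the sum of their roots. Since a color is omitted, $\beta$ changes the weight. After enough repetitions the weight is out of range and the morphism space is zero.

\emph{Step 2: any foam from $X$ to $Y$ becomes diagrammatic on some $I'\supset I$.} The foam lies in $[0,1]^2\times S^1$. In general position, it avoids some angle over a neighborhood of each point of the square. Cut the square into small diamonds, with triangles along the boundary, so that the foam avoids an angle over each cell and no rung of $X$ or $Y$ is subdivided. This writes the foam as a pasting of the foams over the cells.

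Choose $I'$ so large that the web over each interior edge is a summand of a shifted ladder on $I'$ that avoids the angles of both adjacent cells. Absorb the inclusion and the projection into those cells. Step 1 now applies to every cell.

\emph{Step 3: the added uprights can be removed.} This step is a form of a lemma of Maksimau \cite{Mak}. Suppose that $I'$ has one more upright than $I$. One letter on $I$ becomes a pair of consecutive letters on $I'$, say $a$ followed by $b$. A word is zero if one of its initial segments has more letters $b$ than $a$. By Step 2 we need only treat a dotted KLR diagram on $I'$ given by a reduced expression of a permutation $w$. We induct on the length of $w$, and so may change the reduced expression freely.

Suppose that $w$ permutes the letters $a$ and the letters $b$ in the same way. Then it has a reduced expression made of exchanges of two letters on $I$. Each exchange is diagrammatic on $I$ by Step 1.

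Otherwise, let $\sigma\neq\sigma'$ be the two permutations, and choose $s,t$ with
\[
\#\{k\leq s:\sigma(k)\leq t\}\neq\#\{k\leq s:\sigma'(k)\leq t\}.
\]
Let $P$ be the set of strands up to the end of the $s$-th pair at the bottom. Let $P'$ be the set of strands up to the end of the $t$-th pair at the top. Both contain as many letters $a$ as $b$, while $P\cap P'$ does not. So $P\cap P'$ or $P\cup P'$ contains more letters $b$ than $a$. Both are order ideals for the partial order in which one strand precedes another if it does so at the bottom and at the top. Hence each is an initial segment of an intermediate word in some reduced expression of $w$. For that expression the diagram is zero.
\end{proof}

\subsection{Canonical bases}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Given finitely many webs whose boundary configurations have the same flux, choose $I$ so that a multiple of each is a ladder. Put $n=\sum\lambda_i$. By adding empty uprights, first negative and then positive, we may assume that $m>n\geq3$.

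Consider the affine $q$-Schur algebra with parameters $m$ and $n$. It has a canonical basis $\{A\}$ indexed by periodic matrices. We use the following facts.
\begin{enumerate}
\item[(S1)] Since $m>n$, over $\Q(q)$ it is the quotient of the idempotented quantum group by all weights other than those in $\N^m$ with sum $n$ \cite{DG}. The generators are canonical basis elements, and the structure constants are bar-invariant elements of $\N[q^{\pm1}]$ \cite{L99}.
\item[(S2)] If $A$ is upper or lower triangular, then $\{A\}=b1_\lambda$ for a canonical basis element $b$ of $U^+$ or $U^-$ respectively \cite{L99,VV99,SV}. Here all matrices are aperiodic because $m>n$. There is an invertible element $\tau$ whose product with $\{A\}$ is the basis element obtained by moving the entries of $A$ by $m$ columns to the right.
\item[(S3)] Each $\{A\}$ lies in the two-sided cell of an idempotent $1_\mu$. The coefficient of $\{A\}$ in any product $\{A'\}1_\lambda\{A''\}$ has degree at most $\sum\binom{\mu_i}2-\sum\binom{\lambda_i}2$. This is the form taken in \cite[\S\S2--4]{McG} by Lusztig's theorem that the $a$-function is constant on cells \cite{L85}.
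\end{enumerate}
By (S1) and Lemma \ref{lem:action}, the Schur algebra maps to $K_0(Z_{S^1})\otimes\Q(q)$.

By \cite{VV11}, the canonical basis of $U^+$ lifts to indecomposable projective modules over the KLR algebra, and the morphism spaces between these satisfy (b). So each $\{A\}$ with $A$ triangular is the class of a $1$-morphism. In particular $\tau^{\pm1}1_\lambda$ lift to $1$-morphisms, which are mutually inverse by the Krull-Schmidt property.

For general $A$, the element $\tau^k\{A\}$ is upper triangular for $k\gg0$. Lifting it and composing with the lift of $\tau^{-k}$ gives a $1$-morphism $B_A$ of class $\{A\}$. Composition with an invertible $1$-morphism preserves morphism spaces, and decorations other than scalars have positive degree. So Lemma \ref{lem:full} shows that the nonzero $B_A$ satisfy (b). In particular they are indecomposable.

By (S1) and Krull-Schmidt, every ladder is a sum of shifts of the $B_A$ with bar-invariant multiplicities. The same then holds for the given webs. This normalizes each indecomposable independently of $I$, and proves (a) and (b).

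For (c), write $B''=B_A$, take $\mu$ as in (S3), and let $\lambda$ be the weight of $\bb$. By positivity, $B''$ is a summand of a $1$-morphism that passes through $\mu$. So $\mu$ is in range and $d(\mu)\geq d$. Since $d(\lambda)=(N-1)n-2\sum\binom{\lambda_i}2$, fact (S3) and bar-invariance give
\[
2|k|\leq d(\lambda)-d(\mu)\leq d(\bb)-d.
\]

If $\Theta$ is an interval, embed it in the circle. By Lemma \ref{lem:finite}, properties (a) and (b) are inherited. The $B_A$ that occur are those from the finite $q$-Schur algebra. The cells of the symmetric group satisfy (S3) as well, which gives (c). The finite $q$-Schur algebra is spanned over $\A$ by ladders, which gives (d).
\end{proof}

\begin{cor}\label{cor:disc}
The map $\Sk(D;c)\to K_0(\cC(D;c))\otimes\A$ is an isomorphism.
\end{cor}

\begin{proof}
It is surjective by (d). It is injective because the MOY pairing is nondegenerate on invariant tensors and, by (F1), factors through $K_0$.
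\end{proof}

\section{Trace decategorification}\label{sec:trace}

\subsection{The quantum trace}

Let $R=\C[[q-1]]$, which is faithfully flat over $\A$. A subscript $R$ denotes extension of scalars. Following \cite{BPW}, the \emph{quantum trace} of $\cC(S;c)$ is the graded $R$-module
\[
\Tr_q(S;c)=\bigoplus_W\End(W)_R\Big/\big(fg-q^{\deg f}gf\big).
\]
It receives the Chern character $\ch$, which sends the image of an idempotent to the class of that idempotent. We normalize shifts so that $\ch$ is linear in $q$.

The quantum trace has a topological description. Mark a point of $S^1$, and call the corresponding copy of $S$ in $S\times S^1$ the \emph{seam}. Define $\cF_q(S\times S^1;\Gamma)$ as the $R$-span of the foams transverse to the seam, modulo local relations with one change. If the seam divides a ball into halves $B_-$ and $B_+$, we replace each local relation $\sum c_iF_i=0$ in this ball by
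\[
\sum c_i\,q^{\deg(F_i\cap B_+)}F_i=0.
\]
The proof of \eqref{eq:glue} is unaffected by these scalars. Cutting along the seam gives
\[
\cF_q(S\times S^1;c\times S^1)\cong\Tr_q(S;c),
\]
and the class of a web $W$ corresponds to $W\times S^1$. Cutting along a vertical annulus gives an ordinary coend, over a morphism category of the $2$-category $Z_q$ defined like $Z_{S^1}$ but with $\cF_q([0,1]^2\times S^1;-)$ as its spaces of $2$-morphisms.

\begin{lem}\label{lem:lift}
Reduction modulo $q-1$ is a bijection between the isomorphism classes of $1$-morphisms of $Z_q$ and of $Z_{S^1}$. The lift of $\cS$ satisfies (a) and (c) of Theorem \ref{thm:pos}, and the morphism spaces between its elements are nonnegatively graded.
\end{lem}

\begin{proof}
Cutting along the seam shows, as in Lemma \ref{lem:finite}, that the spaces of $2$-morphisms are finitely generated over $R$. Modulo $q-1$ they are those of $Z_{S^1}$. Since $R$ is complete and local, idempotents and isomorphisms lift. Nakayama's lemma gives the vanishing in negative degrees.
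\end{proof}

\subsection{Surfaces with boundary}

\begin{prop}\label{prop:bordered}
Let $S$ be compact and connected with $\partial S\neq\varnothing$. Then $W\mapsto W\times S^1$ is an isomorphism from $\Sk(S)_R$ onto the degree zero part $\Tr_q(S)^0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:pos}(b) and Corollary \ref{cor:disc}, the module $\Tr_q(D;c)$ is nonnegatively graded, and its degree zero part is $\Sk(D;c)_R$.

Next, every closed annular web is a $\Q(q)$-linear combination of unions of concentric circles. This is the annular evaluation of \cite[Lemma 5.2]{QR2}. For arbitrary orientations it follows because the skein module of the annulus is the trace of the semisimple category of $U_q(\gl_N)$-modules, and so is spanned by products of the characters of exterior powers and their duals. By (F2), Krull-Schmidt, and Lemma \ref{lem:lift}, the objects $c\times S^1$ therefore generate $Z_q(\varnothing,\varnothing)$ under shifts, sums, and summands.

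Cut $S$ into a disc along arcs, and restrict each coend to these objects. Their morphism spaces, and the module assigned to the disc, all have the form $\Tr_q(D;c)$. Everything is nonnegatively graded, so the degree zero part of the coend is the coend of the degree zero parts. The latter is the gluing formula for $\Sk(S)_R$.
\end{proof}

\subsection{Closed surfaces}

Let $\Sigma$ be closed of genus $g\geq2$. A foam $F\subset\Sigma\times S^1$ meets the vertical circle over a generic point $v$ in a configuration $F_v$. Its flux does not depend on $v$ and is preserved by the relations. We write $\Tr_q(\Sigma)^0$ for the part of $\Tr_q(\Sigma)$ of degree zero and flux zero. The \emph{height} of a configuration is its level if it is nonempty, and $-1$ if it is empty. The height of a vertical circle is that of $F_v$.

Fix $v$, a small disc $D_v$ around it, and a nonempty configuration $\ba$ of flux zero and level $d$. For $Y\in Z_q(\ba,\ba)$ put
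\[
T[Y]=\cF_q\big((\Sigma\setminus D_v)\times S^1;\widehat Y\big),
\]
where $\widehat Y$ is $Y$ over a fixed arc of $\partial D_v$ and is the identity of $\ba$ over the rest. Thus $T[\one_\ba]$ is spanned by closed foams that equal $D_v\times\ba$ over $D_v$, modulo the relations supported away from $D_v$. Let $\cJ\subset Z_q(\ba,\ba)$ be the full subcategory of webs that pass through a configuration of smaller height. Gluing on a bigon gives a map
\[
\phi:\int^{Y\in\cJ}\Hom(Y,\one_\ba)\otimes T[Y]\longrightarrow T[\one_\ba].
\]

\begin{lem}\label{lem:key}\
\begin{enumerate}
\item The map $\phi$ is bijective in the degree that corresponds to closed foams of degree zero.
\item Let $F$ be a closed foam of degree zero and flux zero with two vertical circles of the same height $d\geq0$. Using only relations supported away from these two circles, $F$ is a combination of foams that have a vertical circle of smaller height.
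\end{enumerate}
\end{lem}

\begin{proof}
If $d=0$, then all labels of $\ba$ equal $N$. Adjacent points of opposite signs can be cancelled by an invertible web. So $\one_\ba$ is isomorphic to a web that passes through the empty configuration. Then (1) is the Yoneda lemma. For (2), insert this isomorphism and its inverse next to one of the circles.

Suppose that $d>0$. Cutting $\Sigma\setminus D_v$ along $2g$ arcs gives
\begin{equation}\label{eq:polygon}
T[Y]\cong\int^{X_1,\dots,X_{2g}\in\cS}\Hom(\Pi,Y),\qquad \Pi=X_1X_2X_1^*X_2^*\cdots X_{2g-1}X_{2g}X_{2g-1}^*X_{2g}^*.
\end{equation}
We grade $T[Y]$ by the right-hand side. By \eqref{eq:euler}, an element of degree $k$ in $T[\one_\ba]$ closes up to a foam of degree
\begin{equation}\label{eq:GB}
k+(2g-2)d .
\end{equation}
Indeed, the disc $D_v$ contributes $-d$, the polygon contributes $k-d$, and each of the $2g$ cuts contributes $d$. So we need only show that $\phi$ is bijective in negative degrees.

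Let $\Pi$ be any product of elements of $\cS\cap Z_q(\ba,\ba)$, and consider the composition map
\[
\phi_\Pi:\int^{Y\in\cJ}\Hom(Y,\one_\ba)\otimes\Hom(\Pi,Y)\longrightarrow\Hom(\Pi,\one_\ba).
\]
Apply Theorem \ref{thm:pos}(c) with $d(\bb)=d$, one factor at a time. It gives $\Pi\cong\Pi'\oplus\Pi''$, where $\Pi'$ is below level $d$ and $\Pi''$ is a sum of \emph{unshifted} elements of $\cS$. The map $\phi_{\Pi'}$ is bijective by the Yoneda lemma. In the source of $\phi_{\Pi''}$ we may let $Y$ run over the elements of $\cS$ below level $d$. So both the source and the target of $\phi_{\Pi''}$ are nonnegatively graded. Hence $\phi_\Pi$ is bijective in negative degrees.

The map $\phi$ is obtained from the maps $\phi_\Pi$ by taking the coend in \eqref{eq:polygon}. That coend is over a nonnegatively graded category. Its generators and relations in negative degree therefore involve only the negative degree part of the integrand. This proves (1).

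For (2), remove discs around both points, and make one more cut, along an arc joining them. The new contributions to \eqref{eq:GB} cancel. So $F$ is a combination of elements of negative degree in spaces $\Hom(\Pi,\one_\ba)$, where $\Pi$ is a product of elements of $\cS$ composed at objects of level $d$. As before $\Pi\cong\Pi'\oplus\Pi''$, and such an element vanishes on $\Pi''$. It therefore factors through webs that pass through a level less than $d$.
\end{proof}

\begin{thm}\label{thm:closed}
If $\Sigma$ is closed of genus at least two, then $W\mapsto W\times S^1$ is an isomorphism $\Sk(\Sigma)_R\to\Tr_q(\Sigma)^0$.
\end{thm}

\begin{proof}
The map is well defined by (F2). All closed foams below have degree zero and flux zero. By Lemma \ref{lem:key}(1) and induction on height, every foam is a combination of foams with an empty vertical circle. Proposition \ref{prop:bordered} then shows that the map is surjective.

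We construct a left inverse $r$. By induction on $d\geq-1$, we define $r(F)\in\Sk(\Sigma)_R$ for each foam $F$ that has a vertical circle of height at most $d$, so that $r(W\times S^1)=W$ and:
\begin{itemize}
\item[$(*)$] $r$ respects every relation whose support misses a vertical circle of height at most $d$.
\end{itemize}
Property $(*)$ implies that $r$ is invariant under isotopies of $\Sigma$. Indeed, such an isotopy is a composite of isotopies with small supports, and the generic points of height at most $d$ form an open set.

For $d=-1$, let $F_v$ be empty. Proposition \ref{prop:bordered} identifies $F$ with an element of $\Sk(\Sigma\setminus D_v)_R$, and we let $r(F)$ be its image in $\Sk(\Sigma)_R$. Applying the same proposition to the complement of two discs shows that this does not depend on $v$.

Now let $d\geq0$, and let $F_v=\ba$ have height $d$. A generator of the source of $\phi$ glues to a closed foam with a circle of smaller height on the web $Y$. So $r$ is already defined on it. Relations in either tensor factor miss this circle, and the two sides of a coend relation differ by an isotopy of $\Sigma$. Hence $r$ descends to the source of $\phi$. By Lemma \ref{lem:key}(1), we obtain a linear map $r_v$ on the degree zero foams in $T[\one_\ba]$.

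Suppose that $F$ also has a circle of smaller height, over a point $v'$. Choose a bigon with one side on $\partial D_v$ and the other side through $v'$. This exhibits $F$, up to an isotopy of $\Sigma$ fixing $D_v$, as the image under $\phi$ of a generator. Hence $r_v(F)=r(F)$.

Suppose instead that $F$ has a second circle of height $d$, over $v'$. By Lemma \ref{lem:key}(2), we can write $F$ as a combination of foams with a lower circle, using relations respected by both $r_v$ and $r_{v'}$. Hence $r_v(F)=r_{v'}(F)$. We may therefore put $r(F)=r_v(F)$, and $(*)$ holds for $d$.

Every relation is a sum of relations supported in small balls, and a small ball misses some vertical circle. So $r$ is well defined on $\Tr_q(\Sigma)^0$.
\end{proof}

\section{Khovanov-Rozansky homology in thickened surfaces}\label{sec:homology}

Let $\Sigma$ be as in Theorem \ref{thm:main}. Fix a base point $v_0$, on $\partial\Sigma$ if the boundary is nonempty, and use only webs that avoid it. The flux of a foam through $v_0\times[0,1]$ gives a second grading on the morphisms of $\cC(\Sigma)$, which is trivial if $\Sigma$ has boundary. It is needed when $\Sigma$ is closed, because a copy of $\Sigma$ labeled $N$ is an invertible endomorphism of the empty web of degree zero. In forming $\Kar\cC(\Sigma)$ we split the idempotents of degree zero and flux zero.

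\subsection{Finiteness}

\begin{prop}\label{prop:finite}
For all webs $W$ and $W'$ in $\Sigma$, the space $\Hom(W,W')$ is finite-dimensional in each degree and flux. Its degrees are bounded below, uniformly in the flux.
\end{prop}

\begin{proof}
By Lemma \ref{lem:finite} we may assume that $\Sigma$ is closed, of genus $g\geq2$. Let $G_d$ be the span of the foams $F$ with $d(F_v)\leq d$ for some generic $v\notin W\cup W'$, where $F_v$ is now a configuration in $v\times[0,1]$. Put $G_{-1}=0$. After an isotopy we may take $v$ from a finite set, with one point in each component of the complement of $W\cup W'$. It suffices to prove two claims.

\emph{Each $G_d$ is finite-dimensional in each flux.} Points labeled $N$ can be moved past other points, and cancelled in pairs, by invertible webs. So we may take $F_v$ from a finite list. Once $v$ and $F_v$ are fixed, the proof of Lemma \ref{lem:finite} applies to the complement of $D_v$.

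\emph{There is a constant $C$, independent of $d$, such that $G_d/G_{d-1}$ lies in degrees at least $(2g-2)d-C$.} Let $F_v=\ba$ have level $d$, and cut $\Sigma\setminus D_v$ into a polygon $P$ along $2g$ fixed arcs. By \eqref{eq:glue} we may assume that $F$ comes from $\cF(P\times[0,1];\Gamma)$. Here $\Gamma$ consists of the pieces of $W$ and $W'$ on the bottom and top, and of elements of $\cS$ and their duals on the sides.

Choose poles on the bottom and top faces, next to one corner of $P$, and sweep out the boundary sphere by meridians. This presents $\Gamma$ as an endomorphism of $\ba$ in $Z_{[0,1]}$, and $F$ as an element of $\Hom(\one_\ba,\Gamma)$, of degree $k$ say. As in \eqref{eq:GB}, the difference $\deg F-k-(2g-2)d$ does not depend on $\ba$.

Among the meridians take those that follow fixed paths from the poles to the corners of $P$ and run vertically along those corners. They cut $\Gamma$ into a bounded number of factors of the forms
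\[
\one\otimes X\otimes\one\qquad\text{and}\qquad U\otimes\one_\ba\otimes U'.
\]
Here $X\in\cS$, and the webs $U,U'$ and the extra identity strands come from a finite list independent of $\ba$. So each factor is a sum of elements of $\cS$ with bounded shifts. The factors are composed at objects whose levels exceed $d$ by a bounded amount.

By Theorem \ref{thm:pos}(c), $\Gamma$ is the sum of a $1$-morphism below level $d$ and of elements of $\cS$ with bounded shifts. By (b), $k$ is therefore bounded below, modulo foams that factor through a level less than $d$. Such a foam has an unknotted arc of level less than $d$ joining the poles. This arc is isotopic to a vertical segment in $\Sigma\times[0,1]$, so the foam lies in $G_{d-1}$.
\end{proof}

It follows that $\Kar\cC(\Sigma)$ is graded Krull-Schmidt. Call two indecomposables \emph{similar} if there is a homogeneous isomorphism between them, and let $\cB(\Sigma)$ contain one representative of each similarity class. Let $K(\Sigma)$ be the split Grothendieck group, in which we identify objects related by a homogeneous isomorphism of degree zero and any flux. An automorphism of nonzero degree would have powers of arbitrarily negative degree, which Proposition \ref{prop:finite} excludes. So $K(\Sigma)$ is free over $\Z[q^{\pm1}]$ on $\cB(\Sigma)$.

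\subsection{The invariant}

Let $\rad$ be the graded radical of $\Kar\cC(\Sigma)$. For $B\in\cB(\Sigma)$, the graded division algebra $\End(B)/\rad$ lies in degree zero. It is thus $\C$, or $\C[u^{\pm1}]$ with $u$ of nonzero flux. In the second case fix a generator $u$ and let it act on $\C$ by $1$. Then
\[
S_B(X)=\big(\Hom(B,X)/\rad\big)\otimes_{\End(B)/\rad}\C
\]
defines a functor from $\Kar\cC(\Sigma)$ to finite-dimensional graded vector spaces. Its graded dimension is the coefficient of $[B]$ in $[X]$.

A diagram of a colored framed oriented link $L\subset\Sigma\times[0,1]$ gives a bounded complex $C(L)$ over $\cC(\Sigma)$, by the usual local resolution of the crossings \cite{QR1,ETW}. Reidemeister moves take place in discs, so by \cite{ETW} the homotopy type of $C(L)$ is an invariant of $L$.

\begin{defn}
The \emph{Khovanov-Rozansky homology} of $L$ in $\Sigma\times[0,1]$ is
\[
H(L)=\bigoplus_{B\in\cB(\Sigma)}H_B(L),\qquad H_B(L)=H^*\big(S_B(C(L))\big).
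\]
\end{defn}

Only finitely many $B$ occur in $C(L)$, so $H(L)$ is finite-dimensional. Movie moves are local as well. So, as noted in \cite{QW}, the functoriality theorem of \cite{ETW} applies to $C(L)$, and link cobordisms act functorially on each $H_B$, with the usual grading shifts.

\subsection{Decategorification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F2), there is a map $\gamma:\Sk(\Sigma)\to K(\Sigma)\otimes\A$ sending a web to its class. For an endomorphism $f$ of a web $W$, of degree zero and flux zero, put
\[
t(f)=\sum_{B,j}q^j\operatorname{tr}\big(S_B(f)\text{ on }S_B(W)_j\big)\,[B]\in K(\Sigma)_R .
\]
This satisfies $t(fg)=q^{\deg f}t(gf)$, so it is defined on $\Tr_q(\Sigma)^0$. Moreover $t\circ\ch$ is the identity of $K(\Sigma)_R$. Thus $\ch$ is injective.

The composite $\ch\circ\gamma_R$ in \eqref{eq:main} is bijective by Proposition \ref{prop:bordered} or Theorem \ref{thm:closed}. Hence $\gamma_R$ is bijective, and so is $\gamma$ by faithful flatness. This proves (1).

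The alternating sum of the terms of $C(L)$ is the MOY expansion of $L$. Its coefficient on $[B]$ is the graded Euler characteristic of $S_B(C(L))$. This proves (2).
\end{proof}

\begin{rem}
For the disc, $\cB(\Sigma)$ consists of the empty web and $H(L)$ is colored Khovanov-Rozansky homology. For the annulus, reduce the proof of Proposition \ref{prop:bordered} modulo $q-1$. It shows that the foam category is generated by concentric circles, and that the morphisms between them are nonnegatively graded with the $GL_N$-intertwiners in degree zero. So $\cB(\Sigma)$ is the set of irreducible rational representations $V$ of $GL_N$. The functor used in \cite{QR2} kills the morphisms of positive degree. Up to grading conventions, sutured annular Khovanov-Rozansky homology is therefore the $\mathfrak{sl}_N$-module $\bigoplus_VH_V(L)\otimes V$.
\end{rem}

\section{A spectral sequence for embeddings of surfaces}\label{sec:ss}

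We end by extending the spectral sequence of \cite[\S6]{QR2}; compare \cite{QW} for $N=2$. Let $\iota:\Sigma\to\Sigma'$ be an orientation-preserving embedding of surfaces as in Theorem \ref{thm:main}, where $\partial\Sigma\neq\varnothing$. Choose the base point of $\Sigma'$ outside the interior of the image. Then $\iota$ induces a functor on foam categories, and we put $\Phi=\bigoplus_{B'\in\cB(\Sigma')}S_{B'}\circ\iota$.

\begin{prop}
For each colored link $L\subset\Sigma\times[0,1]$ there is a spectral sequence with first page $\bigoplus_{B\in\cB(\Sigma)}H_B(L)\otimes\Phi(B)$ that converges to $H(\iota L)$.
\end{prop}

\begin{proof}
Let $X$ be the sum of the elements of $\cB(\Sigma)$ that occur in $C(L)$. By Lemma \ref{lem:finite}, the graded algebra $E=\End(X)$ is finite-dimensional. We have
\[
\Phi(C(L))\cong\Hom(X,C(L))\otimes_E\Phi(X),
\]
and the first factor is a complex of projective $E$-modules. The simple graded $E$-modules are the shifts of the $S_B(X)$, and $S_B(X)$ occurs in $\Phi(X)$ with graded multiplicity $\dim_q\Phi(B)$. A composition series of $\Phi(X)$ thus gives a finite filtration of $\Phi(C(L))$, whose associated graded complex is $\bigoplus_BS_B(C(L))\otimes\Phi(B)$. Finally, the homology of $\Phi(C(L))$ is $H(\iota L)$.
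\end{proof}

When $\Sigma$ is planar and $\Sigma'$ is a disc, this spectral sequence converges to the Khovanov-Rozansky homology of $L$ as a link in $S^3$.

\end{document}
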